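\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\apr}{{\vartriangle}}
\newcommand{\opr}{\Box}
\newcommand{\bpr}{\blacksquare}
\newcommand{\EA}{{\sf EA}}
\newcommand{\PA}{{\sf PA}}
\newcommand{\RO}{{\sf R}_0}
\newcommand{\br}{{\sf br}}
\newcommand{\num}[1]{\underline{#1}}
\renewcommand{\iff}{\leftrightarrow}

\title[Absorption for all $\Sigma^0_1$-complete theories]{Absorption for all $\Sigma^0_1$-Complete Theories\\
\emph{\small and}\\ the Range of the Fefermanian Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visser constructed, for every consistent recursively enumerable extension of Elementary Arithmetic, a $\Sigma^0_1$-predicate that satisfies the L\"ob Conditions, the Kreisel Condition and an internal form of the latter. We obtain such a predicate for every recursively enumerable theory that proves all true $\Sigma^0_1$-sentences, and thus for all extensions of {\sf R} and {\sf Q}. Two unbounded quantifiers suffice, and for {\sf R} and {\sf Q} one does not. We also answer Visser's question about Fefermanian predicates, by determining exactly which extensions of Elementary Arithmetic have a Fefermanian predicate with these properties.
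\end{abstract}

\maketitle

\section{Introduction}
How much arithmetic does a theory $U$ need in order to have a good provability predicate $\apr$? We ask two things of $\apr$. It should satisfy the L\"ob Conditions, and it should satisfy the Kreisel Condition: $U\vdash\apr A$ iff $U\vdash A$. The standard predicate $\opr$ may miss the second demand when $U$ is unsound, and it may miss the first when $U$ is weak.

Visser \cite{absorption} removes the obstacle of unsoundness. For every consistent recursively enumerable extension $U$ of Elementary Arithmetic $\EA$, he finds a $\Sigma^0_1$-predicate that meets both demands. Moreover, $U$ proves the \emph{emission law} $\opr A\to\opr\apr A$ and the \emph{absorption law} $\opr\apr A\to\opr A$. If $U$ contains sentential reflection for predicate logic, his predicate can be taken to be Fefermanian, that is, to be ordinary provability from a suitably described axiom set. His Open Question~6.3 asks for a larger class of theories where this is possible.

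Our first result, Theorem~\ref{main}, removes the obstacle of weakness as well. Let $U$ be any recursively enumerable theory that proves the true $\Sigma^0_1$-sentences. We construct a $\Sigma^0_1$-predicate $\apr$ that satisfies the L\"ob and Kreisel Conditions in $U$, and for which $\EA$ verifies emission and absorption. The theory $U$ verifies these laws too, once $\opr$ is written in a suitable $\EA$-provably equivalent $\Sigma^0_1$-form. In fact, the whole bimodal logic {\sf GLT} is then valid in $U$. The theorem covers {\sf R}, {\sf Q}, $\PA^-$, $\mathrm I\Delta_0$, and all their recursively enumerable extensions, including those that refute $\EA$. For $U\supseteq\EA$ it gives back Visser's Theorem~6.9. Two examples show that neither its quantifier count nor its form of provable $\Sigma^0_1$-completeness can be replaced by the stronger form available over $\EA$.

Our second result answers Open Question~6.3. A consistent recursively enumerable $U\supseteq\EA$ has a Fefermanian predicate with all the desired properties, for some presentation of its axioms, iff $U$ is closed under the rule \emph{from ``$\EA$ proves $A$'' infer $A$}. When the presentation is prescribed and absorption is asked uniformly in $A$, the exact condition is that $U$ is closed under the rule and also verifies this. No presentation of verifiably bounded quantifier complexity admits a solution.

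\subsection{Historical Note}
The closest earlier work is \cite{absorption}, whose numbering we quote from the arXiv version. The idea of admitting only material below a \emph{small} number comes from there, where it is credited to Pakhomov. A still earlier predicate with the L\"ob and Kreisel Conditions is given in \cite[Section~5]{transductions}.

For extensions of {\sf Q}, the usual way to regain the L\"ob Conditions is to relativize provability to a definable cut, following Pudl\'ak \cite{pudlak}. This does not in general give a $\Sigma^0_1$-predicate, it does not secure the Kreisel Condition, and it does not apply to {\sf R}. See \cite{besh} for a recent discussion of provability in very weak theories, and \cite[Section~5]{selfint} for a modified predicate for sequential theories that satisfies the L\"ob Conditions under an interpretation.

We borrow the method of certified witnesses from Kurahashi and Visser \cite{certified}. Letting an enumeration of theorems react to proofs of statements about itself is a device in the tradition of Shepherdson \cite{shepherdson} and of Guaspari and Solovay \cite{rosser}. Our notion of smallness and our treatment of incomparable witnesses appear to be new. The reflection rule goes back to Parikh \cite{parikh}. The positive half of our answer to Visser's question rests on his own lemmas.

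\subsection{Prerequisites}
We use the basic facts about arithmetization and partial truth predicates in \cite{hp}. Section~\ref{fef} also uses one lemma of \cite{absorption}, which is stated there.

\subsection{Overview of the Paper}
Section~\ref{conv} fixes the conventions and Section~\ref{cert} supplies the certificates. Section~\ref{weak} contains the main construction, and Section~\ref{limits} the two limiting examples. Section~\ref{fef}, which is independent of Sections~\ref{cert}--\ref{limits}, treats Fefermanian predicates. Two matters that we have not settled are recorded as Open Questions~\ref{q1} and~\ref{q2}.

\section{Conventions, Notations, Definitions}\label{conv}
\subsection{Theories}
Theories are recursively enumerable and have signature $0,{\sf S},+,\times,\leq$. A $\Delta_0$-formula is a bounded formula of this signature. A $\Sigma^0_1$-formula is a $\Delta_0$-formula preceded by a block of existential quantifiers. \emph{Elementary} means $\Delta_0({\sf exp})$.

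The theory $\RO$ has the axioms $\num m+\num n=\num{m+n}$ and $\num m\times\num n=\num{mn}$, the axioms $\num m\neq\num n$ for $m\neq n$, and the axioms
\[\forall x\,\Big(x\leq\num n\iff\bigvee_{i\leq n}x=\num i\Big).\]
A theory proves all true $\Sigma^0_1$-sentences iff it extends $\RO$; see \cite[Section~2]{certified}. We have $\RO\subseteq{\sf R}\subseteq{\sf Q}$, where {\sf Q} defines $x\leq y$ by $\exists z\;z+x=y$. Cobham's interpretation of {\sf R} in $\RO$ changes only $\leq$; see \cite{js}. So all recursive functions are representable in $\RO$. Hence, the Fixed Point Lemma holds in $\RO$, and the theorems of a consistent extension of $\RO$ are recursively inseparable from its refutable sentences.

We write $\opr_\alpha$ for standard provability from the axioms described by $\alpha$. The usual descriptions of the axioms of $\RO$, of the single axiom of $\EA$, and of the axioms of $\PA$ are $\rho$, $\beta$ and $\pi$. A \emph{presentation} of $U\supseteq\RO$ is an elementary formula $\alpha$ that defines an axiom set for $U$ and satisfies $\EA\vdash\forall A\,(\opr_\rho A\to\opr_\alpha A)$. The last demand is automatic if $U\supseteq{\sf Q}$. By Craig's trick, every $U\supseteq\RO$ has a presentation.

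\subsection{Arithmetization}
We identify expressions with their codes, and we mostly drop the underlining of numerals. Codes are positive. An expression or a proof is at least as large as its parts, and $\num y$ has code $\geq y$. Finite sets are coded in binary. The letters $A,B,C$ range over sentences and $S$ over $\Sigma^0_1$-sentences.

The $\Sigma^0_1$-truth predicate is $\exists z\,{\sf true}^z(S)$, where ${\sf true}^z(S)$ is elementary and monotone in $z$. For each $\Delta_0$-formula, $\EA$ verifies that its true numerical instances have $\RO$-proofs of elementary size. We call this \emph{$\Delta_0$-completeness}.

\subsection{Conditions for Provability Predicates}
We consider these conditions on a predicate $\apr$ in a theory $U$.
\begin{itemize}
\item[{\sf L}1.] If $U\vdash A$, then $U\vdash\apr A$.
\item[{\sf L}2.] $U\vdash(\apr A\wedge\apr(A\to B))\to\apr B$.
\item[{\sf L}3.] $U\vdash\apr A\to\apr\apr A$.
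\item[{\sf HB}.] $U\vdash S\to\apr S$, for all $\Sigma^0_1$-sentences $S$.
\item[{\sf K}.] $U\vdash\apr A$ iff $U\vdash A$.
\end{itemize}
The first three are the L\"ob Conditions and the last is the Kreisel Condition. The predicate $\apr$ is \emph{Fefermanian} for $U$ over a subtheory $U_0$ if some formula $\sigma$, of any complexity, numerates an axiom set for $U$ in $U_0$, and $U_0\vdash\forall A\,(\apr A\iff\opr_\sigma A)$. When we do not mention $U_0$, any subtheory is allowed.

The logic {\sf GLT} consists of L\"ob's Logic for both $\opr$ and $\apr$, together with
\[\apr\phi\to\opr\phi,\qquad\opr\phi\to\apr\opr\phi,\qquad\opr\phi\to\opr\apr\phi,\qquad\opr\apr\phi\to\opr\phi.\]
By the Fixed Point Lemma, it is valid in $U\supseteq\RO$ as soon as both predicates satisfy the L\"ob Conditions and $U$ proves all instances of these four principles.

\section{Certificates}\label{cert}
The theory $\RO$ knows next to nothing about an arbitrary element. As in \cite{certified}, we therefore let each witness carry the bounded facts that we need about it.

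\begin{lemma}\label{certlem}
For $i<r$, let $K_i(\vec u)$ be elementary and let $F_i(c,d,\vec u)$ be $\Delta_0$. Suppose that $\EA\vdash(K_i(\vec u)\wedge d\leq c)\to F_i(c,d,\vec u)$. Then there is a $\Delta_0$-formula $G(c)$ with the following properties.
\begin{enumerate}[a.]
\item $\EA\vdash\forall c\,G(c)$.
\item $\RO$ proves: if $G(c)$, then $c\leq c$, any two elements $\leq c$ are comparable, $v\leq u\leq c$ implies $v\leq c$, and $G(d)$ holds for all $d\leq c$.
\item For each $n$, $\RO\vdash G(c)\to(\bigvee_{j<n}c=\num j\vee\bigwedge_{j\leq n}\num j\leq c)$.
\item Whenever $K_i(\vec n)$ holds, $\RO\vdash(G(c)\wedge d\leq c)\to F_i(c,d,\vec n)$.
\end{enumerate}
Items \textup{(c)} and \textup{(d)} are verifiable in $\EA$, with elementary bounds on the proofs.
\end{lemma}

\begin{proof}
Over $\EA$, write $K_i(\vec u)$ as $\exists w\,K^0_i(w,\vec u)$ with $K^0_i$ in $\Delta_0$. Let $G_0(c)$ be the conjunction of
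\begin{itemize}
\item $0\leq c\;\wedge\;c\leq c\;\wedge\;\forall u\leq c\,(u=c\vee{\sf S}u\leq c)$,
\item $\forall u,v\leq c\,(u\leq v\vee v\leq u)\;\wedge\;\forall u\leq c\,\forall v\leq u\;v\leq c$,
\item $\forall w,\vec u,d\leq c\,(K_i^0(w,\vec u)\to F_i(c,d,\vec u))$, for $i<r$.
\end{itemize}
Put $G(c):\iff G_0(c)\wedge\forall d\leq c\,G_0(d)$. Items (a) and (b) are immediate. Item (c) follows by $n$ applications of the first conjunct.

For (d), take $w$ with $K^0_i(w,\vec n)$ and let $N$ be the maximum of $w,\vec n$. We reason in $\RO$ and apply (c) to $N$. If $c$ is a numeral below $N$, then so is $d$, and the required instance of $F_i$ is a true $\Delta_0$-sentence. Otherwise $w,\vec n\leq c$. Since $K_i^0(w,\vec n)$ is a true $\Delta_0$-sentence, the third conjunct applies.

These proofs consist of elementarily many case distinctions and instances of $\Delta_0$-completeness, so $\EA$ can construct them.
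\end{proof}

We call $c$ \emph{certified} if $G(c)$. By (c), a certified element is comparable with every numeral. The formula $G$ is built from the $K_i$ and $F_i$ in a purely syntactic way, so it may inherit a free parameter from them.

\section{Extensions of $\RO$}\label{weak}
Throughout this section, $U$ is an extension of $\RO$ with presentation $\alpha$.

\subsection{Motivating Remarks}
In $\RO$ we cannot concatenate proofs, we have no $\Sigma^0_1$-truth predicate, and we cannot compare two witnesses. We deal with the first problem by working with finite sets that are already closed under the relevant rules.

For the second problem, we change the meaning of smallness. A number will be small if, below it, the absorption rule has produced nothing that was not obtainable without that rule. Suppose a standard number failed to be small. Then $\apr$ would be frozen from that point on, and some $\apr A$ would be both provable and refutable.

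The third problem accounts for the second quantifier. If there are incomparable witnesses that are both still small, then $\apr$ accepts everything. This does no harm to the Kreisel Condition, since freezing at a standard stage excludes such a pair.

\subsection{The Construction}
We will define formulas $\bpr y$ and $\apr y$, where $y$ ranges over all numbers. The definition refers to the sentences $\bpr\num y$ and $\apr\num y$ themselves. To achieve this, we carry it out with a parameter $e$, read as the code of a pair of formulas $\phi_0(v,y),\phi_1(v,y)$, and we use $\phi_0(\num e,\num y)$ and $\phi_1(\num e,\num y)$ for these sentences. At the end we take for $e$ the code of the two formulas that we have defined. The self-reference is then literal. We suppress $e$.

For a $\Sigma^0_1$-sentence $S$, let $S^\sharp$ be the string $S$ followed by a left bracket. Thus $S^\sharp$ is not a sentence. We consider four rules on numbers:
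\[
({\sf MP})\;\frac{A\qquad A\to B}{B}\qquad
({\sf Em})\;\frac{A}{\apr A}\qquad
({\sf Ab})\;\frac{\apr A}{A}\qquad
({\sf Ne})\;\frac{y}{\bpr y}
\]
The \emph{$n$-closure} of a set under some rules is obtained by applying them as long as the conclusions are $\leq n$. In the following definitions, $Y$ is a finite set or $\omega$.
\begin{itemize}
\item $X_n$ is the set of sentences with an $\alpha$-proof $\leq n$.
\item $E_n$ is the $n$-closure of $X_n\cup\{S^\sharp\leq n\mid{\sf true}^n(S)\}$ under all four rules.
\item $D_n(Y)$ is the $n$-closure of $X_n\cup\{\bpr y\mid y\in Y,\ \bpr y\leq n\}$ under {\sf MP} and {\sf Em}.
\item $n$ is \emph{$Y$-small} if, for all $k<n$, every sentence in $E_k$ is in $D_k(Y)$.
\item $k$ is \emph{critical} for $Y$ if $k$ is $Y$-small and $k+1$ is not.
\item $T_n(Y):=D_k(Y)$, where $k$ is the largest $Y$-small number $\leq n$.
\item $T_n:=T_n(E_n)$ and $T'_n:=T_n(\omega)$.
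\end{itemize}
All these notions are elementary. The sets with index $n$ are subsets of $[0,n]$ and grow with $n$ and $Y$. The set $D_n(Y)$ depends only on $Y\cap[0,n]$. Being $Y$-small holds of $0$, is downward closed, and is preserved when $Y$ grows.

An elementary relation has a $\Delta_0$-definition once a suitable iterated exponential of its arguments is available as a bound. Let $\ell(c)$ be the least $n$ with $2_j(n+1+e)>c$, where $2_j$ is $j$-fold exponentiation and $j$ is a sufficiently large constant. Then there are $\Delta_0$-formulas
\[y\in E[c],\qquad y\in T[c],\qquad y\in T'[c],\qquad L(c)\]
that express, over $\EA$, that $y\in E_{\ell(c)}$, that $y\in T_{\ell(c)}$, that $y\in T'_{\ell(c)}$, and that $\ell(c)$ is $\omega$-small. (At stage $0$ all the sets are empty.) The function $\ell$ is monotone and onto, and $\ell(0)=0$. We call $c$ \emph{live} if $L(c)$.

\begin{lemma}\label{facts}
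$\EA$ proves the following, where $Z$ is any of $E,T,T'$.
\begin{enumerate}[{\sf C}1.]
\item $y\in Z[d]\to y\in Z[c]$, for $d\leq c$.
\item $y_0,y_1,h\in Z[c]\to z\in Z[c]$, provided that $z\leq h$ and that $z$ follows from premises among $y_0,y_1$ by {\sf MP} or {\sf Em} or, when $Z$ is $E$, by any of the four rules.
\item $y\in T[c]\to(y\in E[c]\wedge y\in T'[c])$.
\item $y\in T'[c]\to\exists u\leq c\,(L(u)\wedge y\in T'[u])$.
\item $(b\leq c\wedge Y\subseteq E[c])\to A\in T[c]$, provided that $Y$ is finite, $k$ is $Y$-small, $A\in D_k(Y)$ and $\ell(b)=k$.
\item $E[c]\cap[0,k]\subseteq Y\to A\notin T[c]$, provided that $Y$ is finite, $k$ is critical for $Y$ and $A\notin D_k(Y)$.
\item $A\notin T'[c]\wedge(L(c)\to c\leq b)$, provided that $k$ is critical for $\omega$, $A\notin D_k(\omega)$ and $\ell(b)=k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sf C}1 and {\sf C}5 follow from monotonicity. For {\sf C}2, note that $Z[c]$ is a $k$-closed subset of $[0,k]$ for some $k$, so that $z\leq h\leq k$. For {\sf C}3, we have $D_k(E_n)\subseteq E_n$ when $k\leq n$, by the rule {\sf Ne}, and we have $T_n(E_n)\subseteq T_n(\omega)$. For {\sf C}4, take $u\leq c$ such that $\ell(u)$ is the largest $\omega$-small number $\leq\ell(c)$.

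Finally, let $k$ be critical for $Y$ and let $Y'\cap[0,k]\subseteq Y$. Then $D_k(Y')\subseteq D_k(Y)$, so $k+1$ is not $Y'$-small. Hence $T_n(Y')\subseteq D_k(Y)$ for all $n$. This gives {\sf C}6 and the first half of {\sf C}7. For the second half, $L(c)$ implies $\ell(c)\leq k<\ell(b)$.
\end{proof}

We apply Lemma~\ref{certlem} to this list. The displayed formulas are the $F_i$, the provisos are the $K_i$, and the free variables other than $c,d$ are the $\vec u$. This yields a formula $G$ such that \emph{$\RO$ proves {\sf C}1--{\sf C}7 for certified $c$, whenever the parameters are numerals that satisfy the provisos}.

Write $c\parallel d$ for $\neg\,c\leq d\wedge\neg\,d\leq c$. Our predicates are:
\begin{align*}
\bpr y\;&:\iff\;\exists c,d\in G\;\big(y\in E[c]\vee c\parallel d\big),\\
\apr y\;&:\iff\;\exists c,d\in G\;\big(y\in T[c]\vee(c\parallel d\wedge(y\in T'[c]\vee(L(c)\wedge L(d))))\big).
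\end{align*}
Each consists of two existential quantifiers followed by a $\Delta_0$-formula.

\subsection{The Argument}
Let $\br$, for \emph{branching}, say that there are two incomparable certified elements. Let $\br^+$ say that there are two incomparable certified elements that are both live.

\begin{lemma}\label{cases}
For every number $y$, the theory $\RO$ proves the following.
\begin{enumerate}[a.]
\item If $\neg\,\br$, then $\bpr y\iff\exists c\in G\;y\in E[c]$ and $\apr y\iff\exists c\in G\;y\in T[c]$.
\item If $\br$, then $\bpr y$, and $\apr y\iff(\br^+\vee\exists c\in G\,(L(c)\wedge y\in T'[c]))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the equivalence in (b) needs an argument. From left to right, use {\sf C}3, {\sf C}4 and the downward closure of $G$.

For the converse, $\br^+$ clearly implies $\apr y$. So let $c$ be certified with $y\in T'[c]$, and let $a\parallel b$ witness $\br$. If $c$ is incomparable with $a$ or with $b$, we are done. Suppose $c$ is comparable with both. We cannot have $a\leq c$ and $b\leq c$, since then $a$ and $b$ would be comparable. So, say, $c\leq a$. By {\sf C}1 we have $y\in T'[a]$, and the pair $a,b$ witnesses $\apr y$.
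\end{proof}

Of two comparable certified elements, the larger inherits from the smaller every fact $y\in Z[\cdot]$ about a numeral $y$, by {\sf C}1. It also inherits lower bounds, by Lemma~\ref{certlem}(b). So a given finite list of pairwise comparable certified witnesses can be replaced by one of its members. We call this \emph{merging}.

For $Y\subseteq[0,m]$, we define
\[V_{m,Y}:=\RO+X_m+\{\bpr y\mid y\in Y\}+\{\neg\,\bpr y\mid y\leq m,\ y\notin Y\}.\]
The next lemma is the heart of the matter.

\begin{lemma}\label{heart}
$\EA$ verifies the following, for all $m$ and all $Y\subseteq[0,m]$.
\begin{enumerate}[a.]
\item If $k\leq m$ is $Y$-small and $A\in D_k(Y)$, then $V_{m,Y}\vdash\apr A$ and $V_{m,Y}\vdash A$.
\item If $m+1$ is not $Y$-small, then $V_{m,Y}$ is inconsistent.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $V$ for $V_{m,Y}$.

(a) Take $b$ with $\ell(b)=k$. The number $k$ is $\omega$-small and $A\in D_k(\omega)$. So the $\Delta_0$-sentence $G(b)\wedge L(b)\wedge A\in T'[b]$ is true, and hence provable.

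We reason in $V$. If $\br$, we have $\apr A$ by Lemma~\ref{cases}(b). Suppose $\neg\,\br$. Then each $y\in Y$ is in $E[c]$ for some certified $c$. Merging these witnesses and $b$, we obtain a certified $c$ with $b\leq c$ and $Y\subseteq E[c]$. By {\sf C}5 we have $A\in T[c]$, and so $\apr A$. We leave $V$.

Every element of $D_k(Y)$ can be derived by {\sf MP} alone from three kinds of sentences: elements of $X_k$, sentences $\bpr y$ with $y\in Y$, and sentences $\apr B$ with $B\in D_k(Y)$. The first two kinds are axioms of $V$, and we have just proved the third kind in $V$. So $V\vdash A$.

(b) If $y\in E_m$, then $\bpr y$ is a true $\Sigma^0_1$-sentence and is provable in $\RO$. So $V$ is inconsistent unless $E_m\subseteq Y$. Assume that $E_m\subseteq Y$.

Let $k\leq m$ be critical for $Y$. In the generation of $E_k$, consider the first sentence $A$ that is not in $D_k(Y)$. It is not in $X_k$. It does not come from {\sf MP} or {\sf Em}, since the premises would be in $D_k(Y)$, which is $k$-closed under these rules. It does not come from {\sf Ne}, since $E_k\subseteq Y$. So it comes from {\sf Ab}, and the premise $\apr A$ is in $D_k(Y)$. By (a), $V\vdash\apr A$. We show that also $V\vdash\neg\,\apr A$.

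We reason in $V+\neg\,\br$. Let $c$ be certified. If $y\leq k$ and $y\in E[c]$, then $\bpr y$, and so $y\in Y$. Hence $A\notin T[c]$, by {\sf C}6. By Lemma~\ref{cases}(a), we have $\neg\,\apr A$.

It remains to consider $V+\br$. This theory proves every $\bpr y$, so it is inconsistent unless $Y=[0,m]$. In that case, $k$ is critical for $\omega$ and $A\notin D_k(\omega)$. Take $b$ with $\ell(b)=k+1$. We reason in $V+\br$. By {\sf C}7, a live certified element is one of the numerals $\leq b$, and hence is comparable with every certified element. So $\br^+$ fails. Also by {\sf C}7, no certified $c$ has $A\in T'[c]$. By Lemma~\ref{cases}(b), we have $\neg\,\apr A$.

\smallskip
We check that this argument can be carried out in $\EA$. All numerals that occur are elementary in $m$. The proof of $\apr A$ in (a) and the proof of $\neg\,\apr A$ in (b) are assembled directly from elementarily many instances of $\Delta_0$-completeness and of Lemmas~\ref{certlem} and~\ref{cases}. The proof of $A$ in (a) consists of at most $m+1$ proofs of the first kind, followed by at most $m+1$ applications of {\sf MP}. In particular, the proof of $\apr B$ does not use a proof of $B$, so no transformation of proofs is iterated. Thus all the proofs are given by elementary functions of $m$, $Y$, $k$ and $A$.
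\end{proof}

\begin{lemma}\label{sound}
\begin{enumerate}[a.]
\item $\EA\vdash\forall m\,\forall A\,(A\in E_m\to\opr_\alpha A)$.
\item For every $y$, we have $U\vdash\bpr y\to\apr\bpr y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By propositional logic, a sentence that is provable in $V_{m,Y}$ for all $Y\subseteq[0,m]$ is provable in $\RO+X_m$. There are $2^{m+1}$ cases and the proofs are elementarily bounded, so $\EA$ verifies this step. As $\alpha$ is a presentation, the sentence is then $\alpha$-provable. By Lemma~\ref{heart}(b), we need only consider those $Y$ for which $m+1$ is $Y$-small.

For (a), we then have $A\in D_m(Y)$, and Lemma~\ref{heart}(a) gives $V_{m,Y}\vdash A$.

For (b), take $m\geq\bpr y$. If $y\notin Y$, then $V_{m,Y}\vdash\neg\,\bpr y$. If $y\in Y$, then $\bpr y\in D_m(Y)$, and Lemma~\ref{heart}(a) gives $V_{m,Y}\vdash\apr\bpr y$.
\end{proof}

We can now prove the main theorem.

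\begin{theorem}\label{main}
Let $U$ be an extension of $\RO$ with presentation $\alpha$. There are $\Sigma^0_1$-predicates $\bpr$ and $\apr$, each with two unbounded quantifiers, such that:
\begin{enumerate}[i.]
\item $\EA\vdash\forall A\,(\bpr A\iff\opr_\alpha A)$.
\item $\EA\vdash\forall A\,(\opr_\alpha\apr A\iff\opr_\alpha A)$. In particular, $\apr$ satisfies the Kreisel Condition in $U$.
\item {\sf GLT} is valid in $U$ for $\bpr$ and $\apr$. In particular, both predicates satisfy the L\"ob Conditions, and $U\vdash\bpr\apr A\iff\bpr A$.
\item Every $\Sigma^0_1$-sentence $S$ is $\EA$-provably equivalent to a $\Sigma^0_1$-sentence $S^\ast$ with $U\vdash S^\ast\to\apr S^\ast$ and $U\vdash S^\ast\to\bpr S^\ast$.
\end{enumerate}
\end{theorem}

\begin{proof}
We reason in $\EA$. All numbers are certified and $\br$ fails, so $\bpr y$ is equivalent to $\exists n\;y\in E_n$. Since $X_n\subseteq E_n$, item (i) follows from Lemma~\ref{sound}(a). By the rules {\sf Em} and {\sf Ab}, the sentence $A$ is in some $E_n$ iff $\apr A$ is. This gives (ii). The rules only produce sentences, so $S^\sharp$ is in some $E_n$ iff $S$ is true. Hence $S$ is equivalent to $S^\ast:=\bpr S^\sharp$. We leave $\EA$.

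We turn to (iii). The predicate $\bpr$ satisfies {\sf L}1 by (i) and $\Sigma^0_1$-completeness, and $\apr$ satisfies {\sf L}1 by (ii).

Let $z$ follow from premises among $y_0,y_1$ by one of the four rules. Choose a theorem $h\geq z$ of $U$, so that $U\vdash\bpr h\wedge\apr h$. We claim that
\[U\vdash(\bpr y_0\wedge\bpr y_1)\to\bpr z.\]
We reason in $U$. Under $\br$, the conclusion holds outright. Under $\neg\,\br$, we merge the witnesses to get a certified $c$ with $y_0,y_1,h\in E[c]$, and we apply {\sf C}2. This proves the claim. For the rules {\sf MP}, {\sf Ne}, {\sf Em} and {\sf Ab}, it yields {\sf L}2 for $\bpr$, the principle $\bpr y\to\bpr\bpr y$, emission and absorption.

If the rule is {\sf MP} or {\sf Em}, we also have
\[U\vdash(\apr y_0\wedge\apr y_1)\to\apr z.\]
Under $\neg\,\br$, we argue as before with $T$ in place of $E$. Under $\br^+$, the conclusion holds outright. Under $\br\wedge\neg\,\br^+$, the live certified elements are pairwise comparable, so we can use Lemma~\ref{cases}(b) and argue as before with $T'$. This yields {\sf L}2 and {\sf L}3 for $\apr$.

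The principle $\apr A\to\bpr A$ is trivial under $\br$, and it follows from {\sf C}3 under $\neg\,\br$. The principle $\bpr A\to\apr\bpr A$ is an instance of Lemma~\ref{sound}(b). This proves (iii).

Finally, the implications in (iv) are $\bpr y\to\apr\bpr y$ and $\bpr y\to\bpr\bpr y$, for $y=S^\sharp$.
\end{proof}

\begin{remark}
If $U\supseteq\EA$, then (i) lets us replace $\bpr$ by $\opr_\alpha$, and (iv) gives {\sf HB}. So Theorem~6.9 of \cite{absorption} is a special case. If $U$ proves that any two elements are comparable, as $\PA^-$ does, then $U$ refutes $\br$ and one unbounded quantifier is enough.
\end{remark}

\begin{question}\label{q1}
For $U\supseteq{\sf S}^1_2$, the standard predicate $\opr_\alpha$ of a p-time presentation already satisfies the L\"ob Conditions. Can $\apr$ be chosen so that ${\sf S}^1_2$ verifies emission and absorption for $\opr_\alpha$ itself? Our proofs are too long for this. Theorem~\ref{main} gives these laws in $U$ for $\bpr$, and in $\EA$ for $\opr_\alpha$.
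\end{question}

\section{Two Examples}\label{limits}
Over $\EA$, one has a single unbounded quantifier and the full condition {\sf HB}. We show that neither can be had in the generality of Theorem~\ref{main}.

\begin{theorem}\label{onequant}
Let $\RO\subseteq U\subseteq{\sf Q}$. Suppose that $\apr y$ has the form $\exists x\,P(x,y)$, where $P$ is $\Delta_0$. If $\apr$ satisfies {\sf L}1 and {\sf L}2 in $U$, then $U\vdash\apr\bot$.
\end{theorem}

\begin{proof}
We first glue two models together. Let $M_0$ and $M_1$ be nonstandard models of $\PA$ whose intersection is $\omega$. Choose maps $f_i:M_{1-i}\setminus\omega\to M_i\setminus\omega$ that commute with successor, for instance by sending every $\mathbb Z$-block onto one fixed block. On $N:=M_0\cup M_1$, we keep the operations of each $M_i$. For $a\in M_i\setminus\omega$ and $b\in M_{1-i}\setminus\omega$, we put
\[a+b:=b,\qquad a\times b:=a\times f_i(b).\]
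For such $a$ and $b$, we have $a+{\sf S}b={\sf S}(a+b)$ and
\[a\times{\sf S}b=a\times{\sf S}f_i(b)=a\times f_i(b)+a=a\times b+a.\]
So $N$ is a model of {\sf Q}, with $x\leq y$ defined as $\exists z\;z+x=y$. The mixed sums only yield inequalities $b\leq b$, which held already. Hence each $M_i$ is an initial substructure of $N$, and $\Delta_0$-formulas are absolute between $M_i$ and $N$. Since a witness lies in one of the two parts, $N\models\apr B$ iff $M_0\models\apr B$ or $M_1\models\apr B$.

We claim that, for every $A$,
\[\PA\vdash\apr A\to\apr\bot\qquad\text{or}\qquad\PA\vdash\apr\neg A\to\apr\bot.\]
If not, we can take $M_0\models\apr A\wedge\neg\,\apr\bot$ and $M_1\models\apr\neg A\wedge\neg\,\apr\bot$. Then $N$ is a model of $U$ that satisfies $\apr A\wedge\apr\neg A\wedge\neg\,\apr\bot$. This contradicts {\sf L}1 and {\sf L}2.

Now suppose that $U\nvdash\apr\bot$. Then $\apr\bot$ is false, and so $\PA\nvdash\apr\bot$. Given $A$, we search for a $\PA$-proof of one of the two implications. By the claim, the search ends. If $U\vdash A$, then by {\sf L}1 it can only end with the second implication. If $U\vdash\neg A$, it can only end with the first. We have recursively separated the theorems of $U$ from its refutable sentences, which is impossible.
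\end{proof}

In particular, {\sf L}2 fails in {\sf Q} for every formula $\exists x\,P(x,y)$, with $P$ in $\Delta_0$, that defines {\sf Q}-provability in the standard model. So the passage from $\opr_\alpha$ to a form such as $\bpr$ is needed as well.

\begin{theorem}
There is a consistent, finitely axiomatized extension of {\sf Q} in which no predicate, of any complexity, satisfies {\sf L}1, {\sf L}2, {\sf HB} and {\sf K}.
\end{theorem}

\begin{proof}
Let $U:={\sf Q}+\exists x\;{\sf S}x=x+\forall x,y\,({\sf S}x=x\to y\leq x)$. The natural numbers with a point at infinity form a model of $U$. In $U$, every sentence $A$ is equivalent to the $\Sigma^0_1$-sentence $\exists x\,({\sf S}x=x\wedge A^{\leq x})$, where $A^{\leq x}$ is $A$ with all quantifiers bounded by $x$. So the conditions would give $U\vdash A\to\apr A$ for all $A$.

Take $C$ with $U\vdash C\iff\neg\,\apr C$. Then $U\vdash\neg C$, and hence $U\vdash\apr C$. By {\sf K}, we get $U\vdash C$, a contradiction.
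\end{proof}

\section{Fefermanian Predicates}\label{fef}
In this section, $U$ is a consistent extension of $\EA$. We say that $U$ is \emph{closed} if $U\vdash\opr_\beta A$ implies $U\vdash A$, for all $A$.

Let $\apr$ be Fefermanian for $U$, as witnessed by $\sigma$. The axiom of $\EA$ follows from finitely many sentences that are $U$-provably in $\sigma$. Inserting this fixed derivation into $\beta$-proofs, we obtain
\begin{equation}\tag{F}
U\vdash\forall A\,(\opr_\beta A\to\apr A).
\end{equation}
It turns out that (F) is the only obstruction.

\subsection{The Characterization}
We recall Visser's Fefermanian predicate. Let $\alpha$ be a presentation of $U$. We write $\alpha_x$ for the set of $\alpha$-axioms $\leq x$, and $\opr_{\alpha,(x)}$ for provability by an $\alpha$-proof $\leq x$. Put
\[\mathcal S(x):\iff\exists z\,\forall S\leq x\,(\opr_{\alpha,(x)}S\to{\sf true}^z(S)),\qquad\widetilde\alpha(x):\iff\alpha(x)\wedge\mathcal S(x).\]
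Lemma~5.6 of \cite{absorption} states that $\EA\vdash\forall x\,\opr_\alpha\mathcal S(x)$. As $\mathcal S$ holds of $0$ and is downward closed, we see, by looking at the largest axiom in a proof, that
\begin{equation}\tag{$\ast$}
\EA\vdash\forall A\,\big(\opr_{\widetilde\alpha}A\iff\exists x\,(\opr_{\alpha_x}A\wedge\mathcal S(x))\big).
\end{equation}
The following lemma is Visser's argument for his Lemmas~5.1 and~5.7, carried out uniformly in $A$.

\begin{lemma}\label{visser}
$\EA$ proves, for all $A$:
\begin{enumerate}[a.]
\item If $\opr_\alpha A$, then $\opr_\alpha\opr_{\widetilde\alpha}A$.
\item If $\opr_\alpha\opr_{\widetilde\alpha}A$, then $\opr_\alpha\opr_\beta(B\to A)$ for some conjunction $B$ of $\alpha$-axioms.
\end{enumerate}
\end{lemma}

\begin{proof}
We reason in $\EA$. For (a), we have $\opr_{\alpha_x}A$ for some $x$. So $\opr_\alpha(\opr_{\alpha_x}A\wedge\mathcal S(x))$, and we apply $(\ast)$.

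For (b), the Fixed Point Lemma with a parameter gives a $\Sigma^0_1$-sentence $R$, elementary in $A$, with
\[\opr_\beta\big(R\iff\exists x\,(\opr_{\alpha_x}A\wedge\neg\,\opr_{\alpha,(x)}R)\big).\]
Inside $\opr_\alpha$, take $x$ with $\opr_{\alpha_x}A$ and $\mathcal S(x)$. If $\neg\,\opr_{\alpha,(x)}R$, we have $R$ by the fixed point equation. Otherwise we have $R$ by $\mathcal S(x)$. So $\opr_\alpha R$, say with proof $p$.

Inside $\opr_\alpha$, we now have both $R$ and $\opr_{\alpha,(p)}R$. So the witness $x$ of $R$ is below $p$, and we get $\opr_{\alpha_p}A$. Let $B$ be the conjunction of the $\alpha$-axioms $\leq p$. Since $\alpha$ is elementary, it is provable that these are exactly the elements of $\alpha_p$. Hence $\opr_\alpha\opr_\beta(B\to A)$.
\end{proof}

\begin{theorem}\label{fixed}
Let $\alpha$ be a presentation of $U$. The following are equivalent.
\begin{enumerate}[i.]
\item Some Fefermanian predicate $\apr$ for $U$ satisfies the Kreisel Condition and $U\vdash\forall A\,(\opr_\alpha\apr A\to\opr_\alpha A)$.
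\item $U$ is closed and $U\vdash\forall A\,(\opr_\alpha\opr_\beta A\to\opr_\alpha A)$.
\item The predicate $\opr_{\widetilde\alpha}$ is Fefermanian for $U$ over $U$ and is $\EA$-provably $\Sigma^0_1$. It satisfies the L\"ob Conditions, {\sf HB} and the Kreisel Condition, and we have $U\vdash\forall A\,(\opr_\alpha\opr_{\widetilde\alpha}A\iff\opr_\alpha A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). By (F) and the Kreisel Condition, $U$ is closed. By (F) again, $\EA\vdash\forall A\,\opr_\alpha(\opr_\beta A\to\apr A)$. Absorption now gives the second half of (ii).

(ii) $\Rightarrow$ (iii). The theory $U$ is consistent and proves each $\mathcal S(\num n)$. So $\widetilde\alpha$ numerates the $\alpha$-axioms in $U$, and $\opr_{\widetilde\alpha}$ is Fefermanian. Conditions {\sf L}1 and {\sf L}2 are clear. Condition {\sf HB} follows from (F), since $\EA\vdash S\to\opr_\beta S$. By $(\ast)$ the predicate is $\Sigma^0_1$, so {\sf L}3 follows too.

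Emission is Lemma~\ref{visser}(a). For absorption, we reason in $U$. From $\opr_\alpha\opr_{\widetilde\alpha}A$, Lemma~\ref{visser}(b) gives $\opr_\alpha\opr_\beta(B\to A)$, where $B$ is a conjunction of $\alpha$-axioms. By (ii) we get $\opr_\alpha(B\to A)$, and hence $\opr_\alpha A$. The same argument in the real world, using that $U$ is closed, gives the Kreisel Condition.

(iii) $\Rightarrow$ (i) is trivial.
\end{proof}

The next theorem answers Open Question~6.3 of \cite{absorption}.

\begin{theorem}\label{free}
The following are equivalent.
\begin{enumerate}[i.]
\item Some Fefermanian predicate for $U$ satisfies the Kreisel Condition.
\item $U$ is closed.
\item For some presentation $\alpha$ of $U$, there is a Fefermanian $\Sigma^0_1$-predicate that satisfies the L\"ob Conditions, {\sf HB} and the Kreisel Condition, and for which $U$ proves emission and absorption with respect to $\opr_\alpha$.
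\end{enumerate}
\end{theorem}

\begin{proof}
The implication from (iii) to (i) is trivial, and (i) implies (ii) by (F).

Suppose $U$ is closed, and let $\alpha'$ be any presentation. A \emph{derivation} is a Hilbert-style $\alpha'$-proof in which we may also pass from a line $\opr_\beta A$ to $A$. The derivable sentences are exactly the theorems of $U$. Let $\alpha$ describe the sentences $A\wedge\num d=\num d$, where $d$ is a derivation of $A$. This is a presentation of $U$.

From an $\alpha$-proof we can read off derivations of its axioms and splice them in. So $\EA$ proves that $\opr_\alpha A$ holds iff $A$ has a derivation. It follows that $\EA\vdash\forall A\,(\opr_\alpha\opr_\beta A\to\opr_\alpha A)$, and Theorem~\ref{fixed} applies.
\end{proof}

Every $\Sigma^0_1$-sound theory is closed, and so is every theory that proves sentential reflection for predicate logic. There are closed theories of neither kind.

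\begin{example}
Let $W:=\PA+\opr_\pi\bot$ and $U:=\{A\mid W\vdash\opr_\beta A\}$. This is a deductively closed extension of $\EA$. Since $W$ proves reflection for $\EA$, we have $U\subseteq W$, so $U$ is consistent. If $U\vdash\opr_\beta A$, then $W\vdash\opr_\beta A$, that is, $A\in U$. So $U$ is closed.

By provable $\Sigma^0_1$-completeness, $U$ contains the false sentence $\opr_\pi\bot$. On the other hand, $U\nvdash\neg\,\opr_\beta\bot$. Otherwise, $W\vdash\opr_\beta\neg\,\opr_\beta\bot$, and so $W\vdash\opr_\beta\bot$ by the Second Incompleteness Theorem, which is impossible. So $U$ does not prove sentential reflection for predicate logic.
\end{example}

\subsection{Axioms of Bounded Complexity}
Examples~6.1 and~6.2 of \cite{absorption} exclude Fefermanian solutions for two finitely axiomatized theories. We extend them to all axiomatizations of bounded complexity. The sentence in the next lemma is of a kind familiar from the study of partial conservativity \cite{guaspari,lindstrom}. Part (a) of the theorem is close in spirit to the results of \cite{small}.

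\begin{lemma}\label{bounded}
For every $n\geq2$ and every $\Sigma^0_1$-sentence $S$, there is a sentence $C$ such that $\EA$ proves:
\begin{enumerate}[a.]
\item If $S$, then $\opr_\beta C$.
\item If $\neg S$, then every finite set of $\Pi^0_n$-sentences that proves $C$ is inconsistent with $\EA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\EA$, write $S$ as $\exists s\,S_0(s)$ with $S_0$ in $\Delta_0$. Let ${\sf pf}(p,A)$ say that $p$ is a proof of $A$ whose assumptions are true $\Pi^0_n$-sentences. Take $C$ with
\[\EA\vdash C\iff\neg\,\exists p\,({\sf pf}(p,C)\wedge\forall s\leq p\;\neg S_0(s)).\]
We reason in $\EA$, which verifies that the Tarski biconditionals for $\Pi^0_n$-sentences have $\beta$-proofs of elementary size.

(a) Suppose $S_0(s)$. For each $p<s$, we have $\opr_\beta({\sf pf}(p,C)\to C)$. Indeed, if $p$ is a proof of $C$ from $\Pi^0_n$-sentences, we use the Tarski biconditionals and $p$ itself. If it is not, the antecedent is refutable. Now, inside $\opr_\beta$, a witness for $\neg C$ must be one of these $p$. So $\opr_\beta(\neg C\to C)$, and hence $\opr_\beta C$.

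(b) Suppose $\neg S$, and let $p$ prove $C$ from the given sentences. Together with $\EA$, they prove ${\sf pf}(p,C)$ and $\forall s\leq p\,\neg S_0(s)$. So they also prove $\neg C$.
\end{proof}

\begin{theorem}\label{restricted}
Let $n\geq2$.
\begin{enumerate}[a.]
\item If $U$ is axiomatized by $\Pi^0_n$-sentences, then $U$ is closed iff $U$ is $\Sigma^0_1$-sound.
\item Let $\alpha$ be a presentation of $U$ such that $\EA$ proves that all $\alpha$-axioms are $\Pi^0_n$. Then no Fefermanian predicate $\apr$ for $U$ satisfies both the Kreisel Condition and the scheme $U\vdash\opr_\alpha\apr A\to\opr_\alpha A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A $\Sigma^0_1$-sound theory is clearly closed. Suppose $U$ proves a false $\Sigma^0_1$-sentence $S$, and take $C$ as in Lemma~\ref{bounded}. Then $U\vdash\opr_\beta C$ by item (a) of the lemma, and $U\nvdash C$ by item (b).

(b) Suppose $\apr$ is Fefermanian and satisfies absorption. Apply the lemma to $S:=\opr_\alpha\bot$. Item (b) gives $\EA\vdash\opr_\alpha C\to\opr_\alpha\bot$. Item (a) and (F) give $U\vdash\opr_\alpha\bot\to\apr C$. So we have:
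\begin{align*}
U\vdash\opr_\alpha\opr_\alpha\bot&\to\opr_\alpha\apr C\\
&\to\opr_\alpha C\\
&\to\opr_\alpha\bot.
\end{align*}
By L\"ob's Rule, $U\vdash\opr_\alpha\bot$. Thus $U$ is not $\Sigma^0_1$-sound, and by (a) it is not closed. By Theorem~\ref{free}, the Kreisel Condition fails for $\apr$.
\end{proof}

For example, the usual presentations of the theories $\mathrm I\Sigma_k$, for $k\geq1$, admit no Fefermanian solution, although other presentations of the same theories do.

\begin{question}\label{q2}
Theorem~\ref{fixed} concerns absorption with the quantifier over $A$ inside $U$. Which individual presentations admit a Fefermanian solution when absorption is only required as a scheme? By Theorem~\ref{free}, this weakening does not change the class of theories. By Theorem~\ref{restricted}, it does not help for presentations of bounded complexity.
\end{question}

\end{document}
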